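\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\FL}{\mathcal{F}L}
\newcommand{\FH}{\mathcal{F}H}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\pai}[2]{\langle#1,#2\rangle}
\newcommand{\im}{\operatorname{Im}}

\title{GEOMETRIC HAMILTON--JACOBI THEORY\\ FROM AFFINE LAGRANGIANS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Cari\~nena, Gr\`acia, Marmo, Mart\'{\i}nez, Mu\~noz-Lecanda and Rom\'an-Roy
showed that the integral curves of a vector field $X$ are motions of a
Lagrangian $L$ exactly when $i(X)(X^*\omega_L)=d(X^*E_L)$. We give a simpler
proof, using an idea of Hilbert. Replacing $L$ on each fibre by its first-order
Taylor polynomial at $X$ does not change the problem, and the stated equation is
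the Euler--Lagrange equation of that polynomial. The argument gives both
implications at once and makes no distinction between regular and singular
Lagrangians. It also proves the Hamiltonian version.
\end{abstract}

\noindent
{\sl Key words}: Hamilton--Jacobi equation, affine Lagrangian, Hilbert integral,
singular Lagrangian.

\noindent
{\sl Mathematics Subject Classification (2020)}: 70H20, 70G45, 70H03, 70H05.

\tableofcontents

\section{Introduction}

The Hamilton--Jacobi method obtains motions of a mechanical system from a
first-order differential equation on its configuration space $Q$. Classically,
this equation comes from a closed 1-form \cite{AM}. Cari\~nena et al.\ \cite{HJ}
dropped the closedness condition and asked for all vector fields $X$ on $Q$
whose integral curves are motions. Their main theorem
\cite[Theorem~1]{HJ} says that, for a regular Lagrangian $L$, these are the
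solutions of
\begin{equation}
i(X)(X^*\omega_L)=d(X^*E_L).
\label{HJL}
\end{equation}
They also proved a version for a class of singular Lagrangians, and a Hamiltonian
version, whose equation is called the Lamb equation in Kozlov's work \cite{Ko}.
See \cite{HJ2,Ro,Vi} for later developments.

We know three proofs of this theorem. The usual one is by symplectic linear
algebra (see \cite[Theorems~1 and~2]{HJ}, the concise form in
\cite[\S2.2]{GP}, and \cite[Theorem~3.49]{MR}). One implication comes from
pulling back the dynamical equation. For the other, the difference between the
dynamical vector field and the lift of $X$ is shown to be vertical,
$\omega_L$-orthogonal to $\im X$, and $\omega_L$-orthogonal to the fibres, so
that it vanishes by nondegeneracy. A second proof expands both conditions in
coordinates and relates them through the Hessian of $L$
\cite[Proposition~4]{HJ}. The third and shortest \cite[Theorem~4]{HJ} again pulls
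back the dynamical equation. Its converse rests on the fact, used there without
proof, that $i(V)\omega_L-dE_L$ is semibasic for every second-order vector $V$.

All three analyse the dynamical equation of the given Lagrangian. We change the
Lagrangian instead. Let $K$ be the function that is affine on each fibre of $TQ$
and tangent to $L$ at $X$. Along an integral curve of $X$, the Lagrangians $L$
and $K$ have the same first variation. The Cartan forms and the energy of $K$ are
$X^*\theta_L$, $X^*\omega_L$ and $X^*E_L$, lifted to $TQ$. So the equation of
motion of $K$ is (\ref{HJL}), with nothing left to compute.

The function $K$ is classical. It is the integrand of Hilbert's integral, and
$L-K$ is the Weierstrass excess function. The comparison of first variations is
also Hilbert's: he used it, for one degree of freedom, in the discussion of his
twenty-third problem \cite{Hi}. In the calculus of variations $K$ is mainly used
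for Mayer fields, for which its integral is independent of the path
\cite[Chapter~6]{GH}. Our contribution is to observe that the comparison needs no
such independence, and that it proves both the Lagrangian and the Hamiltonian
theorem of \cite{HJ}.

Section~\ref{lag} proves the main theorem from the definitions.
Section~\ref{ham} applies the same argument on the cotangent bundle, and
Section~\ref{sing} draws the consequences for singular systems. No result of
\cite{HJ} is used.

\paragraph{Notation:}
All objects are smooth, and curves are defined on open intervals. The projections
of $TQ$ and $T^*Q$ are $\tau_Q$ and $\pi_Q$. On $TQ$ we have the vertical
endomorphism $S=(\partial/\partial v^i)\otimes dq^i$ and the Liouville field
$\Delta=v^i\,\partial/\partial v^i$. A vector field $\Gamma$ is of second order
if $S\Gamma=\Delta$. For $L\in C^\infty(TQ)$ we put
\[
\theta_L=dL\circ S,\qquad \omega_L=-d\theta_L,\qquad E_L=\Delta L-L .
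\]
In terms of the fibre derivative $\FL\colon TQ\to T^*Q$, these definitions give
$E_L(v)=\pai{\FL(v)}{v}-L(v)$ and $X^*\theta_L=\FL\circ X$, where a vector field
$X$ is regarded as a map $Q\to TQ$. On $T^*Q$ we put $\theta=p_i\,dq^i$ and
$\omega=-d\theta$. The Lie derivative is $\Lie$.

\section{The Hamilton--Jacobi problem on the tangent bundle}
\label{lag}

\subsection{The problem and two properties of extremals}

A curve $\gamma$ in $Q$ is an {\sl extremal} of $L$ if its velocity
$\xi=\dot\gamma$ satisfies the Euler--Lagrange equation
\begin{equation}
i(\dot\xi)\,\omega_L=dE_L\circ\xi .
\label{EL}
\end{equation}

\paragraph{Generalized Lagrangian Hamilton--Jacobi problem.}
{\it Given $L\in C^\infty(TQ)$, find the vector fields on $Q$ all of whose
integral curves are extremals of $L$.}

\medskip
If $L$ is regular, (\ref{EL}) says that $\dot\gamma$ is an integral curve of the
vector field $\Gamma_L$ defined by $i(\Gamma_L)\omega_L=dE_L$. So this is the
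problem of \cite{HJ}, in both the regular and the singular case.

The first property we need is evident from Hamilton's principle, because the
first variation of the action involves only $dL$ along $\dot\gamma$. To be
self-contained, we derive it from (\ref{EL}).

\begin{proposition}
\label{contact}
If the covectors $dL$ and $dK$ coincide at every point $\dot\gamma(t)$, then
$\gamma$ is an extremal of $L$ if, and only if, it is an extremal of $K$.
\end{proposition}

\begin{proof}
Equation (\ref{EL}) is linear in the Lagrangian, so it suffices to verify it for
$R=L-K$. Fix $t$ and extend $\dot\xi(t)$ to a local second-order field $\Gamma$,
for instance with constant acceleration in a chart. Since
$\theta_R(\Gamma)=E_R+R$, Cartan's formula reads
\[
i(\Gamma)\omega_R-dE_R=dR-\Lie_\Gamma\theta_R .
\]
Both $dR$ and $\theta_R=dR\circ S$ vanish at all points of $\xi$. Hence
$(\Lie_\Gamma\theta_R)(U)=\Gamma(\theta_R(U))-\theta_R([\Gamma,U])$ vanishes at
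$\xi(t)$ for every vector field $U$, and the right-hand side is zero there.
\end{proof}

The second is the familiar equation of motion of an affine Lagrangian.

\begin{proposition}
\label{affine}
Let $K(v)=\pai{\beta_q}{v}-f(q)$ for $v\in T_qQ$, where $\beta$ is a 1-form and
$f$ a function on $Q$. The extremals of $K$ are the solutions of
$i(\dot\gamma)\,d\beta=-df\circ\gamma$.
\end{proposition}

\begin{proof}
By definition $\theta_K=\tau_Q^*\beta$ and $E_K=\tau_Q^*f$. So (\ref{EL}) is the
stated equation composed with the surjection $T_{\xi(t)}\tau_Q$.
\end{proof}

\subsection{Characterization of the solutions}

\begin{theorem}
\label{main}
Let $L\in C^\infty(TQ)$ be any Lagrangian. A vector field $X$ solves the
generalized Lagrangian Hamilton--Jacobi problem if, and only if,
\[
i(X)(X^*\omega_L)=d(X^*E_L).
\]
\end{theorem}

\begin{proof}
On each fibre $T_qQ$, let $K$ be the first-order Taylor polynomial of $L$ at
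$X_q$:
\[
K(v)=L(X_q)+\pai{\FL(X_q)}{v-X_q}=\pai{(X^*\theta_L)_q}{v}-(X^*E_L)(q).
\]
Then $L-K=O(|v-X_q|^2)$, locally uniformly in $q$, so $dL=dK$ at every point of
$\im X$. By Proposition~\ref{contact}, an integral curve of $X$ is an extremal of
$L$ exactly when it is an extremal of $K$. By Proposition~\ref{affine}, this
means that $i(X)(X^*\omega_L)=d(X^*E_L)$ along the curve. The integral curves of
$X$ cover $Q$, and the theorem follows.
\end{proof}

The standard Hamilton--Jacobi theorem is a particular case.

\begin{corollary}
A vector field with $X^*\omega_L=0$ is a solution if, and only if, $E_L\circ X$
is locally constant. \qed
\end{corollary}

\noindent
{\bf Remark:} The earlier proofs need information about $\omega_L$ in the
vertical directions. Even the semibasic property in the shortest of them has to
be established, usually by a coordinate computation or from the identities
\[
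\omega_L(SU,V)+\omega_L(U,SV)=0,\qquad i(\Delta)\omega_L=-dE_L\circ S .
\]
Here that step disappears, because $\omega_K$ and $E_K$ come from the base. The
earlier argument is itself short, and the gain over it lies in the ingredients
more than in the length. Apart from Taylor's formula, all we use about a general
Lagrangian is that being an extremal depends only on its differential along the
curve.

\paragraph{Example}
For a semi-Riemannian metric $g$ and $L(v)=\frac12g(v,v)-V(q)$, the proof amounts
to completing a square:
\[
L(v)=g(X,v)-\bigl(\tfrac12g(X,X)+V\bigr)+\tfrac12g(v-X,v-X).
\]
The last term has no effect along integral curves of $X$. The others give the
equation $i(X)\,dX^\flat=-d\bigl(\frac12g(X,X)+V\bigr)$, where
$X^\flat=g(X,\cdot)$.

\section{The Hamilton--Jacobi problem on the cotangent bundle}
\label{ham}

\subsection{The problem and its solutions}

Let $H\in C^\infty(T^*Q)$ be arbitrary, and define $Z_H$ by $i(Z_H)\omega=dH$.
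A 1-form $\alpha$ on $Q$ determines the vector field
$X=T\pi_Q\circ Z_H\circ\alpha$. Its components are
$(\partial H/\partial p_i)\circ\alpha$, so $X=\FH\circ\alpha$, where $\FH$ is
the fibre derivative of $H$.

\paragraph{Generalized Hamiltonian Hamilton--Jacobi problem.}
{\it Find the 1-forms $\alpha$ that map the integral curves of
$X=\FH\circ\alpha$ to integral curves of $Z_H$.}

\begin{theorem}
\label{mainH}
A 1-form $\alpha$ solves this problem if, and only if,
\begin{equation}
i(X)\,d\alpha=-d(\alpha^*H).
\label{HJH}
\end{equation}
\end{theorem}

\begin{proof}
Take $T^*Q$ as configuration space, with the two affine Lagrangians
\[
\Lambda=\pai{p}{\dot q}-H(q,p),\qquad K=\pai{\alpha_q}{\dot q}-H(q,\alpha_q).
\]
Their 1-forms are $\theta$ and $\pi_Q^*\alpha$. By Proposition~\ref{affine}, the
extremals of $\Lambda$ are the integral curves of $Z_H$, and those of $K$ are the
curves whose projection $\gamma$ to $Q$ satisfies
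$i(\dot\gamma)\,d\alpha=-d(\alpha^*H)\circ\gamma$. Taylor's formula in $p$ gives
\[
\Lambda-K=\pai{p-\alpha_q}{\dot q-X_q}+O(|p-\alpha_q|^2),
\]
so $d\Lambda=dK$ wherever $p=\alpha_q$ and $\dot q=X_q$. Thus
Proposition~\ref{contact} applies to $\alpha\circ\gamma$ for every integral curve
$\gamma$ of $X$. It shows that $\alpha\circ\gamma$ is an integral curve of $Z_H$
exactly when (\ref{HJH}) holds along $\gamma$.
\end{proof}

For $\alpha=dW$, equation (\ref{HJH}) says that $H(q,\partial W/\partial q)$ is
locally constant.

\subsection{Relation between the two problems}

Let $L$ be hyper-regular, so that $\FL$ is a diffeomorphism. Its Hamiltonian
$H=E_L\circ\FL^{-1}$ satisfies $\FH=\FL^{-1}$ \cite[\S3.6]{AM}.

\begin{corollary}
The map $X\mapsto\alpha=\FL\circ X$ is a bijection between the solutions of the
two generalized problems. Under it, $X^*\omega_L=0$ corresponds to $d\alpha=0$.
\end{corollary}

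\begin{proof}
We have $X=\FH\circ\alpha$, $X^*\omega_L=-d\alpha$ and $X^*E_L=\alpha^*H$. So
(\ref{HJL}) and (\ref{HJH}) are the same equation.
\end{proof}

\section{The Hamilton--Jacobi problem for singular Lagrangians}
\label{sing}

\subsection{Tangent bundle formulation}

Theorem~\ref{main} already covers singular Lagrangians. The other conditions in
\cite[Theorem~4]{HJ} restate the definition of a solution, and they too need no
assumption on ranks or constraints. For $v\in TQ$, let $\mathcal{A}_v$ be the set
of $V\in T_v(TQ)$ with $T\tau_Q(V)=v$ and $i(V)\omega_L=dE_L(v)$.

\begin{corollary}
For any $L$ and $X$, each of the following is equivalent to (\ref{HJL}):
\begin{enumerate}
\item $TX(X_q)\in\mathcal{A}_{X_q}$ for all $q\in Q$.
\item For every $v\in\im X$, some element of $\mathcal{A}_v$ is tangent to
$\im X$.
\item Every $v\in\im X$ is the initial velocity of an extremal whose velocity
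stays in $\im X$.
\end{enumerate}
\end{corollary}

\begin{proof}
The curves with velocity in $\im X$ are the integral curves of $X$. When such a
curve passes through $q$, it has $\dot\xi=TX(X_q)$. So conditions 1 and 3 both
say that $X$ is a solution, and Theorem~\ref{main} applies. Conditions 1 and 2
agree because $TX(X_q)$ is the only vector tangent to $\im X$ that projects onto
$X_q$.
\end{proof}

\subsection{Cotangent bundle formulation}

Suppose that $\FL$ induces a submersion $F\colon TQ\to P$ onto a submanifold of
$T^*Q$, and that $E_L=F^*H_0$ for a function $H_0$ on $P$. This is the case for
the almost-regular Lagrangians of \cite{HJ}. Let $\omega_0$ be the pull-back of
$\omega$ to $P$, so that $F^*\omega_0=\omega_L$.

\begin{corollary}
Let $X$ be a vector field and $\alpha=F\circ X$. The equation
$i(\dot\mu)\omega_0=dH_0\circ\mu$ holds for all curves $\mu=\alpha\circ\gamma$,
with $\gamma$ an integral curve of $X$, if, and only if,
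$i(X)(\alpha^*\omega_0)=d(\alpha^*H_0)$.
\end{corollary}

\begin{proof}
Since $\mu=F\circ\dot\gamma$, composing the first equation with the surjection
$TF$ gives the equivalent equation (\ref{EL}). The second equation is
(\ref{HJL}). Now apply Theorem~\ref{main}.
\end{proof}

\noindent
{\bf Remark:} This gives conditions 1--3 of \cite[Theorem~5]{HJ}, the second
being the pointwise form of the first. Conditions 4 and 5 there involve only
$\im\alpha$. They follow from the others, but do not imply them for a prescribed
$X$. For $L=\frac12(v^1)^2$ on $T\mathbb{R}^2$, the fields
$q^2\,\partial/\partial q^1$ and
$q^2\,\partial/\partial q^1+\partial/\partial q^2$ both have
$\alpha=q^2\,dq^1$, and only the first is a solution.

\section{Conclusions and outlook}

The generalized Hamilton--Jacobi equation is the equation of motion of the affine
Lagrangian tangent to $L$ along $X$. This explains why it has the form of a
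Hamilton equation on $Q$, and why the regularity of $L$ plays no part. Lagrangians
that agree to first order have the same first variation in field theory as well,
so the same replacement may shorten the corresponding proofs there. We have not
pursued this.

\end{document}
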